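\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\rt}{\rightarrow}
\newcommand{\lrt}{\longrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\mmod}{{\rm mod}\mbox{-}}
\newcommand{\prj}{{\rm prj}\mbox{-}}
\newcommand{\add}{{\rm add}\mbox{-}}
\newcommand{\rep}{{\rm rep}\mbox{-}}
\newcommand{\op}{{\rm op}}
\newcommand{\Db}{{\rm D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
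\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{s}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Quotients of $n$-representation-finite algebras]{On the Quotients of $n$-Representation-Finite Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field. We show that $A\cong\Lambda/\Lambda e\Lambda$ for some $n$, some $n$-representation-finite algebra $\Lambda$ and some idempotent $e$ if and only if $A$ is a quotient of an algebra of finite global dimension, if and only if $NK_1(A)=0$. In characteristic zero this means that the radical of $A$ consists of sums of commutators. So every quiver without loops is a full subquiver of the quiver of a higher representation-finite algebra, and every algebra is an idempotent subquotient of such an algebra. Moreover, for each $n\geq 2$ we construct an $n$-representation-finite algebra whose quiver has an oriented cycle. This answers the acyclicity question of Herschend, Iyama and Oppermann negatively in the representation-finite case. An application to monomorphism categories of $n$-cluster tilting subcategories is included.
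\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field and $\La$ be a finite dimensional $k$-algebra. Let $\M$ be an $n$-cluster tilting subcategory of $\mmod\La$ and $\CS(\M)$ be the category of monomorphisms in $\M$. Asadollahi, Hafezi and Sadeghi \cite{AHS} extended work of Ringel and Zhang \cite{RZ} by showing that $\mmod\underline{\M}$ is the quotient of $\CS(\M)$ by the split monomorphisms. To know how far such a result reaches, one has to know which algebras have $n$-cluster tilting subcategories. This is a basic problem of higher homological algebra.

The best understood examples are the $n$-representation-finite algebras of Iyama and Oppermann \cite{IO}, that is, the algebras of global dimension at most $n$ with an $n$-cluster tilting module. For $n=1$ they are the path algebras of Dynkin quivers. For larger $n$, examples come from higher Auslander algebras of type $\mathbb{A}$ \cite{IO}, tensor products \cite{HI1}, self-injective quivers with potential \cite{HI2} and weighted projective lines \cite{J2}. Herschend and Iyama \cite{HI1} proved that connected $n$-representation-finite algebras are twisted fractionally Calabi-Yau. Recently Chan, Iyama and Marczinzik \cite{CIM} showed how to pass back from the latter class to the former.

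These algebras look very special, and one expects strong restrictions on their quivers and relations. Herschend, Iyama and Oppermann \cite[Question 5.9]{HIO} asked whether the quiver of an $n$-representation-finite or $n$-representation-infinite algebra is always acyclic. Tomonaga \cite{T} found a $2$-representation-infinite algebra with a cycle. To our knowledge, the representation-finite case has remained open.

Our purpose is to determine exactly what can be seen on a subset of the vertices of a higher representation-finite algebra. The answer is that nothing is excluded beyond what finite global dimension already excludes. We prove in Theorem \ref{Main} that, for an algebra $A$, the following are equivalent:
\begin{itemize}
\item[$-$] $A\cong\La/\La e\La$ for some $n$, some $n$-representation-finite $\La$ and some idempotent $e$;
\item[$-$] $A$ is a quotient of an algebra of finite global dimension;
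\item[$-$] the group $NK_1(A)=K_1(A[t])/K_1(A)$ vanishes.
\end{itemize}
In this case every large $n$ works, and one can arrange that the $n$-cluster tilting module is $\La\oplus D\La$. In characteristic zero the conditions say that $\rad A\subseteq[A,A]$, so we also obtain a converse of Lenzing's theorem \cite{L} on nilpotent elements. It follows that loops are the only obstruction for a quiver to occur as a full subquiver. The theorem gives no control on $n$, so we treat the acyclicity question for fixed $n$ separately. Theorem \ref{Cycle} shows that the answer is negative for every $n\geq2$.

The proof of the main theorem has three steps. First we show that a silting object becomes a tilting module after tensoring the algebra with a suitable second one. Together with Jasso's reduction \cite{J1}, this makes the class of quotients in question closed under inverting rigid morphisms. Then we obtain all algebras with acyclic quiver from tensor products of tubular algebras. This step is in the spirit of Neeman, Ranicki and Schofield \cite{NRS}, who presented arbitrary finitely presented algebras by universal localizations; here every inverted morphism has to be rigid. Finally we create the cycles one at a time, using strong shift equivalence of matrices and a theorem of Boyle and Schmieding \cite{BS}.

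Section \ref{Pre} collects the results that we quote. The three steps occupy Sections \ref{Loc}, \ref{Dir} and \ref{Acc}, and they are put together in Section \ref{Comp}. Section \ref{Small} deals with oriented cycles for fixed $n$. The last section gives applications to quivers, higher Auslander algebras and monomorphism categories.

\section{Preliminaries}\label{Pre}
Throughout, $k$ is algebraically closed, categories and functors are $k$-linear, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Algebras are finite dimensional. Modules are finitely generated right modules, unless stated otherwise. We write $[X]$ for the ideal of morphisms that factor through $\add X$, and $[A,A]$ for the span of the elements $ab-ba$ of $A$.

\begin{notation}
For an algebra $\La$ of finite global dimension, $\nu=-\otimes^{\rm L}_{\La}D\La$ is the Serre functor of $\Db(\La)=\Db(\mmod\La)$. For $n\geq1$, let $\FF_n$ be the class of algebras of finite global dimension with $\nu^2\cong[n]$. Set $\FF=\bigcup_n\FF_n$.
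\end{notation}

The class $\FF_n$ is closed under derived equivalence. The condition $\nu^2\cong[n]$ says that $D\La\otimes^{\rm L}_{\La}D\La\cong\La[n]$ in the derived category of bimodules. So $\FF_n$ is closed under taking opposites, and $\La\otimes\La'\in\FF_{n+n'}$ for $\La\in\FF_n$ and $\La'\in\FF_{n'}$. The next lemma is essentially contained in \cite{HI1}.

\begin{lemma}\label{RF}
Let $\La\neq0$ have finite global dimension and $\nu^2\La\cong\La[n]$, where $n\geq1$. Then $\La$ has global dimension $n$, the module $\La\oplus D\La$ is $n$-cluster tilting, and $\Hom_\La(D\La,\La)=0$.
\end{lemma}

\begin{proof}
The complex $\RHom(D\La,\La)=\nu^{-1}\La\cong D\La[-n]$ is concentrated in degree $n$. Hence the global dimension is $n$ and $\Ext^i(D\La,\La)=0$ for $i<n$. The autoequivalence $G=\nu^2[-n]$ fixes $\La$, and $\nu X\cong G\nu^{-1}X[n]$. So, for a module $X$, we have $\Ext^i(D\La,X)=0$ if and only if $\Ext^{n-i}(X,\La)=0$.

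Let $X$ be indecomposable and let these groups vanish for $0<i<n$. Then $\nu^{-1}X$ has cohomology only in degrees $0$ and $n$. As $\Ext^{n+1}=0$, it is concentrated in one of them. Thus $\Ext^{>0}(D\La,X)=0$ or $\Ext^{>0}(X,\La)=0$. Since the global dimension is finite, $X$ is injective or projective.
\end{proof}

\begin{s}{\sc Silting objects.}\label{Silting}
Let $\La$ have finite global dimension. An object $T\in\Db(\La)$ is presilting if $\Hom(T,T[i])=0$ for $i>0$, and silting if moreover $\thick T=\Db(\La)$. We use three facts.
\begin{itemize}
\item[$(a)$] If $T$ is silting, then $\Hom(T,-)$ is an equivalence from the category of all $Z$ with $\Hom(T,Z[i])=0$ for $i\neq0$ to $\mmod\End(T)$ \cite{KY}.
\item[$(b)$] Let $U$ be a presilting complex of projectives in degrees $-1$ and $0$. Complete a right $\add U$-approximation of $\La[1]$ to a triangle $\La\rt U'\rt U_0\rt\La[1]$. Then $U\oplus U'$ is silting \cite[Proposition 2.16]{A}.
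\item[$(c)$] Let $P$ be a projective module, and let $\mathcal{Z}$ consist of all $X$ with $\Hom(X,P[i])=0=\Hom(P,X[i])$ for $i>0$. The quotient functor induces an equivalence $\mathcal{Z}/[P]\simeq\Db(\La)/\thick P$. It is bijective on $\Hom(X,Y[i])$ for $X,Y\in\mathcal{Z}$ and $i>0$. Every silting object of the quotient is the image of a silting object $U$ with $P\in\add U$ \cite[\S3]{IY}.
\end{itemize}
\end{s}

\begin{s}{\sc Localization.}
Let $\C$ be a category with finitely many objects. Its additive hull consists of formal finite direct sums of objects, with matrices as morphisms. We denote by $\rep\C$ the category of functors $\C\rt\mmod k$. For a morphism $\sigma:X\rt Y$ of the additive hull, $\C[\sigma^{-1}]$ is the category with the same objects obtained by freely adjoining the entries of an inverse of $\sigma$. Thus $\rep\C[\sigma^{-1}]$ consists of all $N\in\rep\C$ with $N(\sigma)$ invertible. We call $\sigma$ \emph{rigid} if
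\[\Hom(X,Y)=\sigma\End(X)+\End(Y)\sigma.\]
A morphism of projective modules is rigid exactly when it is presilting as a complex.

We call $\C$ \emph{directed} if its morphism spaces are finite dimensional and its objects can be totally ordered so that $\C(x,x)=k$ and $\C(x,y)=0$ for $x>y$.
\end{s}

\begin{s}{\sc Strong shift equivalence.}\label{SSE}
Square matrices $z,z'$ over a ring $A$ are strong shift equivalent if there are rectangular matrices $R_j,S_j$ over $A$ such that
\[z=R_1S_1,\quad S_1R_1=R_2S_2,\quad\dots,\quad S_mR_m=z'.\]
Boyle and Schmieding \cite{BS} proved that this relation coincides with shift equivalence when $NK_1(A)=0$. We need the following special case: if $NK_1(A)=0$, then every nilpotent matrix over $A$ is strong shift equivalent to a zero matrix.

Recall also that $NK_1(A)$ is generated by the classes of the matrices $1-tz$ with $z$ nilpotent, and that it vanishes for noetherian rings of finite global dimension \cite[Chapter III, \S3]{W}.
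\end{s}

\section{The functor $\C\lrt\C[\sigma^{-1}]$}\label{Loc}
A category $\C$ with finitely many objects will be called \emph{realizable} if $\rep\C\simeq\mmod(\La/\La e\La)$ for some $\La\in\FF$ and some idempotent $e$. In this section we show that inverting a rigid morphism preserves this property. For this we have to leave the class of tilting objects and then come back to it.

\subsection{From silting objects to tilting modules}

\begin{proposition}\label{Stab}
Let $\La\in\FF$ and $T$ be a silting object of $\Db(\La)$. Then $\End(T)\cong\La'/\La'e\La'$ for some $\La'\in\FF$ and some idempotent $e$.
\end{proposition}

\begin{proof}
After a shift, $T$ is a complex of projectives in degrees $-a,\dots,0$. Choose $R\in\FF_m$ basic with acyclic quiver and $m\geq a$, for instance a tensor power of an algebra from Lemma \ref{Tubular} below. Let $w\in R$ be an idempotent with $wR=kw$. Then $S=D(wR)$ is a simple injective left module. By Lemma \ref{RF} for $R^{\op}$, we have $\Ext^j(S,R)=0$ for $j<a$.

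Set $\Ga=\La\otimes R$ and $f=1\otimes(1-w)$. As $\Hom(f\Ga,(1-f)\Ga)=0$, we have
\[\Db(\Ga)/\thick(f\Ga)\simeq\thick((1-f)\Ga)\simeq\Db(\La),\]
and $\Ga$ is sent to $\La$. By \ref{Silting}$(c)$, there is a silting object $U$ over $\Ga$ with image $T$, such that $f\Ga\in\add U$ and $\End(U)/[f\Ga]\cong\End(T)$. Both $U$ and $\Ga$ lie in $\mathcal{Z}$. So for $i>0$,
\[\Hom(\Ga,U[i])\cong\Hom(\La,T[i]),\qquad\Hom(U,\Ga[i])\cong\Hom(T,\La[i]).\]
Hence $U$ has no cohomology in positive degrees, and the cohomology $H^i$ of $U^*=\RHom(U,\Ga)$ vanishes unless $0\leq i\leq a$.

For $i>0$ we have $fH^i=\Hom(U,f\Ga[i])=0$. So $H^i\cong M\otimes S$ for a left $\La$-module $M$, and
\[\RHom(H^i,\Ga)\cong\RHom(M,\La)\otimes\RHom(S,R)\]
has no cohomology in degrees less than $a$. Now $U\cong\RHom(U^*,\Ga)$ is an iterated extension of the complexes $\RHom(H^i,\Ga)[i]$ with $0\leq i\leq a$. None of them has cohomology in negative degrees. Therefore $U$ is a module, hence a tilting module. So $\La'=\End(U)$ is derived equivalent to $\Ga$ and belongs to $\FF$.
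\end{proof}

\begin{corollary}\label{Corner}
Let $\La\in\FF$ have an acyclic quiver and $f$ be an idempotent. Then $f\La f\cong\La'/\La'e\La'$ for some $\La'\in\FF$ and some idempotent $e$.
\end{corollary}

\begin{proof}
Let $n$ be the global dimension of $\La$. Number the simple modules $S_1,\dots,S_r$ killed by $f$ so that $\Ext^*(S_i,S_j)=0$ for $i<j$. They have no self-extensions in positive degrees, and $\Ext^*(f\La,S_j)=0$. Since $f\La f$ has finite global dimension, they generate $\Db(\La)$ together with $f\La$. So $T=f\La\oplus\bigoplus_jS_j[-j(n+1)]$ is silting, with $\End(T)=f\La f\times k^r$. Now apply the proposition.
\end{proof}

\subsection{Inverting a rigid morphism}
The second half of the next proof is a form of $\tau$-tilting reduction \cite{J1}.

\begin{theorem}\label{Invert}
If $\C$ is realizable and $\sigma$ is rigid, then $\C[\sigma^{-1}]$ is realizable.
\end{theorem}

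\begin{proof}
Let $\rep\C\simeq\mmod B$, where $B=\La/\La e\La$ and $\La\in\FF$. The annihilator of a projective generator of $\rep\C$ kills every object of $\rep\C$. Factoring it out, we may assume that $\C$ has finite dimensional morphism spaces. By Yoneda's lemma, $\sigma$ then gives a rigid morphism $\tau$ in $\prj B$, and $\rep\C[\sigma^{-1}]$ is equivalent to
\[\mathcal{W}=\{N\in\mmod B\mid\Hom(\tau,N)\text{ is bijective}\}.\]

Since $\prj B\simeq(\prj\La)/[e\La]$, we can lift $\tau$ to $\tilde\tau:X\rt Y$ in $\prj\La$. Let $g:E\rt Y$ be a right $\add e\La$-approximation, and set
\[u=(\tilde\tau,g,0):X\oplus E\oplus e\La\lrt Y.\]
Then $u$ is rigid, because it is rigid modulo $[e\La]$ and every morphism to $Y$ in $[e\La]$ factors through $g$. Let $U$ be the corresponding complex in degrees $-1$ and $0$. If $\Hom(u,N)$ is surjective, then $Ne=0$. So $\mathcal{W}$ consists of the $\La$-modules $N$ with $\Hom(U,N[i])=0$ for all $i$.

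Let $T=U\oplus U'$ be as in \ref{Silting}$(b)$. By \ref{Silting}$(a)$, the modules over $\End(T)/[U]$ correspond to the complexes $Z$ with $\Hom(U,Z[i])=0$ for all $i$ and $\Hom(U',Z[i])=0$ for $i\neq0$. Under the first condition, the triangle defining $U'$ gives $\Hom(U',Z[i])\cong H^i(Z)$. Hence $\mathcal{W}\simeq\mmod(\End(T)/[U])$, and Proposition \ref{Stab} applies.
\end{proof}

\section{Directed categories}\label{Dir}
Our goal here is to show that all directed categories are realizable. The scalars in their relations will be supplied by one family of tubular algebras.

\subsection{Twisted posets}
Let $P=P_0\sqcup P_1\sqcup P_2$ be a finite poset such that $x<y$, $x\in P_i$ and $y\in P_j$ imply $i<j$. Let $\gamma$ assign a nonzero scalar to each chain $x<y<z$. The category $k^\gamma P$ has $P$ as its set of objects. It has a basis of morphisms $[x,y]:x\rt y$, for $x\leq y$, where $[x,x]$ is the identity and
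\[[y,z][x,y]=\gamma(x,y,z)[x,z]\qquad(x<y<z).\]
Let $\Sigma$ be the poset with $\Sigma_i=\{i^+,i^-\}$ in which each element of $\Sigma_i$ is below each element of $\Sigma_{i+1}$. Let $C_\la$ be the algebra of $k^\gamma\Sigma$, where $\gamma(0^+,1^+,2^+)=\la$ and all other values are $1$. The following lemma is well known; compare \cite{J2}.

\begin{lemma}\label{Tubular}
If $\la\neq0,1$, then $C_\la\in\FF_2$.
\end{lemma}

\begin{proof}
Let $\mathbb{X}$ be the weighted projective line \cite{GL} with four points $p_1,\dots,p_4$ of weight $2$. Its dualizing element satisfies $2\vec\omega=0$, so the square of its Serre functor is $[2]$. For $i=1,2$, let $S_i$ be the simple quotient of $\mathcal{O}$ at $p_i$. Consider the three pairs
\[\mathcal{O},\ \mathcal{O}(\vec x_3-\vec x_4);\qquad\mathcal{O}(\vec x_3),\ \mathcal{O}(\vec x_4);\qquad S_1,\ S_2.\]
If $\vec a,\vec b$ are among the four twists, then $\vec a-\vec b+\vec\omega$ has degree at most that of $\vec x_1$, and its normal form contains both $\vec x_1$ and $\vec x_2$. So $\mathcal{O}(\vec a-\vec b+\vec\omega)$ has no sections. Also $\Hom(\mathcal{O}(\vec a),S_i(\vec\omega))=0=\Hom(S_j,S_i(\vec\omega))$. By Serre duality there are no extensions between the six sheaves. As $K_0(\mathbb{X})$ has rank six, their sum is a tilting sheaf \cite{M}.

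The morphisms from the first pair to the second are multiples of $x_3$ or $x_4$, which do not vanish at $p_1,p_2$. Hence the six sheaves form a category $k^\gamma\Sigma$. Up to rescaling the basis, $\gamma$ is determined by the alternating product of its eight values. This product is $(\xi(p_1)/\xi(p_2))^{\pm1}$, where $\xi=x_3^2/x_4^2$. It is a cross ratio of the four points, so it can be any scalar other than $0$ and $1$.
\end{proof}

\begin{lemma}\label{Poset}
Every category $k^\gamma P$ is realizable.
\end{lemma}

\begin{proof}
For each $p\in P$ take a factor $C_\mu$, with any $\mu\neq0,1$, and the monotone map $P\rt\Sigma$ sending $x$ to $1^+$ if $x\geq p$ and to $0^+$ otherwise. For each chain $x_0<x_1<x_2$ on which $\gamma$ has a value $\la\neq1$, take a factor $C_\la$ and the monotone map sending $x_i$ to $i^+$ and the rest of $P_i$ to $i^-$. The product of these maps is an order embedding. It identifies $k^\gamma P$ with a full subcategory of the tensor product of the factors. So the claim follows from Corollary \ref{Corner}.
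\end{proof}

\subsection{Arbitrary relations}

\begin{lemma}\label{Binomial}
Let $\C$ be given by a finite acyclic quiver and finitely many relations of the forms $c=\la ba$, $ba=b'a'$ and $ba=0$, where $\la\in k^\times$ and the other letters are arrows. Then $\C$ is realizable.
\end{lemma}

\begin{proof}
A relation $ba=b'a'$ can be replaced by $c=ba$ and $c=b'a'$, with a new arrow $c$. A relation $ba=0$ is obtained from a relation $ba=b'a'$, where $b'a'$ passes through a new vertex $z$, by inverting the rigid morphism $0\rt z$. So we may assume that every relation $\theta$ reads $c=\la ba$, with $a:i\rt j$, $b:j\rt l$ and $c:i\rt l$.

Regard $\theta$ as a triangle. Let $P$ be the poset of vertices, arrows and triangles, ordered by incidence. Put $\gamma(i,c,\theta)=\la$ for each $\theta$, and $\gamma=1$ elsewhere. Let $\ell(x)$ be the last vertex of $x\in P$, and $t_x=[\ell(x),x]$. We invert the morphisms $t_x$ one at a time.

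The map $\ell$ is monotone, and the inverses adjoined do not change it. So at each stage a path from $\ell(x)$ to $x$ stays in one fibre of $\ell$. Within a fibre we have $[y,z]t_y=t_z$. By induction on its length, the path equals $t_x$. Thus $t_x$ is rigid, and the final category is realizable by Lemma \ref{Poset} and Theorem \ref{Invert}.

In this category identify $x$ with $\ell(x)$ through $t_x$, and write $a$ for $[i,a]$ when $a:i\rt j$ is an arrow. The six chains ending at $\theta$ give
\[[b,\theta]=[c,\theta]=1,\qquad[a,\theta]=[j,\theta]=b,\qquad[i,\theta]=ba,\qquad c=\la[i,\theta].\]
So the final category is equivalent to $\C$.
\end{proof}

\begin{theorem}\label{Directed}
Every directed category is realizable.
\end{theorem}

\begin{proof}
Present the category by bases of its morphism spaces and their multiplication table. Each relation reads $ba=0$ or $ba=\sum_{p=1}^r\la_pc_p$, with arrows $c_p:i\rt l$. For each relation of the second kind, add vertices $y,v$ and arrows
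\[\iota_p:y\rt v,\qquad\pi_p,\pi:v\rt l,\qquad t:y\rt l,\qquad u:i\rt v,\]
and replace the relation by
\[\pi_q\iota_p=\delta_{pq}t,\qquad\pi\iota_p=\la_pt,\qquad\pi_pu=c_p,\qquad\pi u=ba.\]
The resulting category is realizable by Lemma \ref{Binomial}. For one relation after another, we invert first $\iota=(\iota_p):y^r\rt v$ and then $t$.

Give $y$ and $v$ the same position as $l$ in the order of the original objects. No arrow or adjoined inverse lowers the position, so a path starting at $y$ cannot use $u$. Hence, before $\iota$ is inverted, the $\iota_p$ are the only paths from $y$ to $v$, and $\iota$ is rigid. Afterwards, a path from $y$ to $l$ stays in $\{y,v\}$ until it first reaches $l$. By the relations, this initial part is a multiple of $t$. So $\Hom(y,l)=\End(l)t$, and $t$ is rigid.

The two inversions identify $y$ with $l$ and $v$ with $l^r$. The first three new relations then just define $\pi_p$, $\pi$ and $u$, and the last one becomes $\sum\la_pc_p=ba$. We recover the given category up to equivalence, and Theorem \ref{Invert} finishes the proof.
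\end{proof}

\section{The functor $F:\C\lrt\prj A$}\label{Acc}
We call a category \emph{constructible} if it is obtained from a directed category by finitely many successive inversions of rigid morphisms. By Theorems \ref{Invert} and \ref{Directed}, constructible categories are realizable. In this section $A$ is a basic algebra and $\A=\prj A$. We exhaust $\A$ by images of constructible categories.

\subsection{Gluing}
Let $M$ be a finite dimensional bimodule over categories $\C_1$ and $\C_2$. We denote by $\C_1\cup_M\C_2$ the category containing $\C_1$ and $\C_2$ as disjoint full subcategories, with $\Hom(x,y)=M(x,y)$ and $\Hom(y,x)=0$ for $x\in\C_1$ and $y\in\C_2$.

\begin{lemma}\label{Glue}
If $\C_1$ and $\C_2$ are constructible, then so is $\C_1\cup_M\C_2$.
\end{lemma}

\begin{proof}
If both are directed, so is the glued category. Let $\C_1=\C_1'[\sigma^{-1}]$ with $\sigma$ rigid, and restrict $M$ to $\C_1'$. Then $\sigma$ is still rigid in $\C_1'\cup_M\C_2$. A $\C_1'$-linear map between $\C_1$-modules is $\C_1$-linear. So $(\C_1'\cup_M\C_2)[\sigma^{-1}]$ and $\C_1\cup_M\C_2$ have the same universal property. The same holds on the side of $\C_2$, and we conclude by induction.
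\end{proof}

We shall have functors $F_i:\C_i\rt\A$, and $M$ will be a sub-bimodule of $\A(F_1-,F_2-)$. Then $F_1$ and $F_2$ extend to a functor on $\C_1\cup_M\C_2$. It extends further to the localization at any morphism that it makes invertible.

Let $P\in\A$. A unital subalgebra $B$ of $\End(P)$ is called \emph{accessible} if there are a constructible category $\C$, a functor $F:\C\rt\A$ and an object $X$ of the additive hull of $\C$, with an identification $FX=P$, such that $F(\End X)=B$.

\begin{lemma}\label{Moves}
\begin{itemize}
\item[$(i)$] Let $B_1,B_2\subseteq\End(P)$ be accessible. If $B=B_1+B_2$ is a subalgebra, then it is accessible.
\item[$(ii)$] Let $R:P'\rt P$ and $S:P\rt P'$ be morphisms of $\A$. If $k[SR]$ is accessible, then so is $k[RS]$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. Let $(\C_i,F_i,X_i)$ be given for $B_i$. Glue $\C_1$ and $\C_2$ along the bimodule $M$ generated by $t=1_P:X_1\rt X_2$. Then $M(X_1,X_2)=B_2B_1=B_1+B_2$, so $t$ is rigid. After inverting $t$, the algebra $\End(X_1)$ is generated by $\End_{\C_1}(X_1)$ and $t^{-1}M(X_1,X_2)$, as one sees by cutting a path at each occurrence of $t^{-1}$. Its image is $B$.

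$(ii)$. Let $(\C,F,X)$ be given for $B=k[SR]$. Take a new object $v$ with $\End(v)=k$ and $Fv=P$. Glue it to $\C$ along the bimodule generated by $R:X\rt v$. Then glue on a second copy $\C^+$ of $\C$, along the bimodule generated by $S:v\rt X^+$ and $t=1_{P'}:X\rt X^+$. We have
\[\Hom(X,v)=RB,\qquad\Hom(v,X^+)=BS,\qquad\Hom(X,X^+)=B+BSRB=B.\]
So $t$ is rigid. After inverting it, the image of $\End(v)$ is $k+RBS=k[RS]$.
\end{proof}

Let $e_1,\dots,e_r$ be a complete set of primitive orthogonal idempotents of $A$.

\begin{proposition}\label{Full}
Assume that $NK_1(A)=0$. Then there are a constructible category $\C$, a functor $F:\C\rt\A$ and objects $x_1,\dots,x_r$ with $Fx_i=e_iA$, such that $F:\End(\bigoplus x_i)\rt A$ is surjective.
\end{proposition}

\begin{proof}
The algebra $k[0]=k\subseteq\End(P)$ is accessible, by a category with one object. So by \ref{SSE} and Lemma \ref{Moves}$(ii)$, the subalgebra $k[z]$ of $A=\End(A)$ is accessible for every $z\in\rad A$.

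The subalgebra $B_0=\bigoplus ke_i$ is accessible, by the category with objects $x_1,\dots,x_r$ and only scalar morphisms. Choose ideals $0=I_0\subset\dots\subset I_m=\rad A$ with $I_j=I_{j-1}+kz_j$, and set $B_j=B_0+I_j$. Then $B_j=B_{j-1}+k[z_j]$. By Lemma \ref{Moves}$(i)$ and induction, $B_m=A$ is accessible. The proof of that lemma keeps the object $X_1$, so the object is $\bigoplus x_i$ at every step.
\end{proof}

\subsection{Removing the auxiliary objects}

\begin{theorem}\label{Real}
If $NK_1(A)=0$, then $A$, regarded as a category with one object, is realizable.
\end{theorem}

\begin{proof}
Take $\C$, $F$ and $X=\bigoplus x_i$ from Proposition \ref{Full}. For each object $y$ of $\C$, choose a direct sum $\bar y$ of copies of the $x_i$ and an isomorphism $\varphi_y:Fy\rt F\bar y$. For $y=x_i$ take $\bar y=x_i$ and the identity. Glue two copies $\C^-$ and $\C^+$ of $\C$ along the bimodule $M$ generated by
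\[s_y=\varphi_y:y^-\lrt\bar y^+,\qquad t_y=\varphi_y^{-1}:\bar y^-\lrt y^+.\]
Since $F$ is full on sums of the $x_i$, we have for all objects $y,z$
\begin{equation}\label{Gen}
M(y^-,\bar z^+)=\Hom(\bar y^+,\bar z^+)\,s_y,\qquad M(\bar y^-,z^+)=t_z\Hom(\bar y^-,\bar z^-).
\end{equation}
The first equality shows that $s=\bigoplus s_y$ is rigid. Invert it. In particular, $\bar y^-$ and $\bar y^+$ become isomorphic through the morphisms $s_{x_i}=t_{x_i}$.

We claim that $t=\bigoplus t_y$ is now rigid. A path from $\bar y^-$ to $z^+$ ends with a morphism in $M$, once we absorb the morphisms of $\C^+$ that follow it. As $M$ is generated by the $s_w$ and $t_w$, the path is a sum of morphisms that factor through some $bt_w$ or $bs_w$, with $b$ in $\C^+$. The morphism $bt_w$ lies in $M(\bar w^-,z^+)$. In the other case, $b:\bar w^+\rt z^+$ lies in $M(\bar w^-,z^+)$ after composing it with the isomorphism $\bar w^-\rt\bar w^+$. By \eqref{Gen}, the path factors through $t_z$. This proves the claim.

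Let $\C'$ be the category obtained by inverting $t$. It is constructible. Each of its objects is isomorphic to a sum of copies of the $x_i^-$, so $\rep\C'\simeq\rep E$, where $E=\End_{\C'}(X^-)$. It remains to show that $E\cong A$.

For $a\in\End_{\C^-}(X^-)$, the composite of $a$ with $X^-\rt X^+$ depends only on $Fa$. So $\End_{\C^-}(X^-)\rt E$ factors through a homomorphism $A\rt E$, which has the left inverse induced by $F$. Let $g:y\rt z$ be a morphism of $\C$. By \eqref{Gen}, there are $a,b:\bar y\rt\bar z$ with $s_zg^-=a^+s_y$ and $g^+t_y=t_zb^-$. Also $a^+$ corresponds to $a^-$ under the isomorphisms $s_{x_i}$. So, after the identifications given by $s$ and $t$, every generator of $\C'$ is a matrix over the image of $A$. Hence $A\rt E$ is onto.
\end{proof}

\section{Comparison}\label{Comp}
We can now compare the quotients of higher representation-finite algebras with those of algebras of finite global dimension.

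\begin{theorem}\label{Main}
For an algebra $A$, the following conditions are equivalent.
\begin{itemize}
\item[$(i)$] $A\cong\La/\La e\La$ for some $n$, some $n$-representation-finite algebra $\La$ and some idempotent $e$.
\item[$(ii)$] For every sufficiently large $n$ we have $A\cong\La/\La e\La$, where $e$ is an idempotent, $\La$ has global dimension $n$, $\nu^2\La\cong\La[n]$, and $\La\oplus D\La$ is an $n$-cluster tilting module.
\item[$(iii)$] $A$ is a quotient of an algebra of finite global dimension.
\item[$(iv)$] $NK_1(A)=0$.
\end{itemize}
They imply that $\rad A\subseteq[A,A]$. If $k$ has characteristic zero, the converse also holds.
\end{theorem}

\begin{proof}
The implications $(ii)\Rightarrow(i)\Rightarrow(iii)$ are clear.

$(iii)\Rightarrow(iv)$. Let $\Ga\rt A$ be onto, with $\Ga$ of finite global dimension. A nilpotent matrix over $A$ lifts to a nilpotent matrix over $\Ga$: take the nilpotent part of any lift. By \ref{SSE}, $NK_1(A)$ is a quotient of $NK_1(\Ga)=0$.

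$(iv)\Rightarrow(ii)$. Both conditions are Morita invariant, so let $A$ be basic. Since $\FF$ is closed under opposites and Morita equivalence, Theorem \ref{Real} gives $A\cong\La_0/\La_0e\La_0$ with $\La_0\in\FF_m$ for some $m$. The path algebra $H$ of $\bullet\leftarrow\bullet\rt\bullet$ satisfies $\tau^{-1}H\cong DH$, that is, $\nu^2H\cong H[1]$. For $n\geq m$, set $\La=\La_0\otimes H^{\otimes(n-m)}$. Then $\nu^2\La\cong\La[n]$, and $\La_0$ is the quotient of $\La$ by the ideal generated by an idempotent. Now use Lemma \ref{RF}.

Under $(iv)$, each $z\in\rad A$ is strong shift equivalent to zero. As $RS$ and $SR$ have the same trace in $A/[A,A]$, we get $z\in[A,A]$. This also follows from $(iii)$ and \cite{L}.

Finally, let $k$ have characteristic zero and $J=\rad A\subseteq[A,A]$. We may again assume that $A$ is basic. As $J[t]$ is nilpotent and $NK_1(A/J)=0$, it suffices to show that $1+J[t]$ maps to zero in $K_1(A[t])$. The commutator subgroup of $1+J[t]$ is $\exp([J,J][t])$. So by the Campbell-Hausdorff formula, $x\mapsto\exp x$ induces an additive map $J[t]\rt K_1(A[t])$ that kills $[J,J][t]$. For $x\in e_iJe_j[t]$ with $i\neq j$, and $c\in k\setminus\{0,1\}$, the unit $u=1+(c-1)e_i$ satisfies
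\begin{equation}\label{Comm}
u(1+x)u^{-1}(1+x)^{-1}=1+(c-1)x.
\end{equation}
So the map also kills $e_iJe_j[t]$. These spaces span $[A,A][t]=J[t]$, which completes the proof.
\end{proof}

\section{Oriented cycles for every $n\geq2$}\label{Small}
Theorem \ref{Main} produces oriented cycles when $n$ is large. Here we give a direct construction for $n=2$, from which the other values follow. It was suggested by the graded quivers of cluster type $\widetilde{\mathbb{A}}$ studied by Amiot and Oppermann \cite{AO2}.

\begin{s}{\sc Quivers with potential.}\label{QP}
Let $(Q,W)$ be a reduced quiver with potential whose Jacobian algebra $\Pi$ is finite dimensional and self-injective, with Nakayama permutation $\sigma$. We use two results of Herschend and Iyama \cite[Theorems 3.11 and 4.2]{HI2}.
\begin{itemize}
\item[$(a)$] If the arrows have degrees $0$ and $1$ and $W$ is homogeneous of degree $1$, then the degree zero part of $\Pi$ is $2$-representation-finite, and $\Pi$ is its graded $3$-preprojective algebra.
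\item[$(b)$] If the vertices of a $\sigma$-orbit lie on no $2$-cycles and no arrows join them, then mutating at all of them gives a self-injective quiver with potential with the same Nakayama permutation.
\end{itemize}
Mutation respects gradings \cite[\S6]{AO1}. Let the arrows have integer weights $w$ and let $W$ have weight $3$. To mutate at $v$, choose an integer $m$. For $\alpha$ ending at $v$ and $\beta$ starting at $v$, the composite arrow has weight $w(\alpha)+w(\beta)$, and the reversed arrows have weights
\[w(\alpha^*)=m-w(\alpha),\qquad w(\beta^*)=3-m-w(\beta).\]
Suppose that $h:Q_0\rt\mathbb{Z}/3$ satisfies
\begin{equation}\label{Colour}
w(\alpha)\equiv h(y)-h(x)\pmod3\quad\text{for every arrow }\alpha:x\rt y.
\end{equation}
This remains true after mutation if we replace $h(v)$ by $h(v)-m$.
\end{s}

\begin{theorem}\label{Cycle}
For every $n\geq2$ there is an $n$-representation-finite algebra whose quiver has an oriented cycle.
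\end{theorem}

\begin{proof}
Let $Q$ have as vertices the $28$ triples of non-negative integers with sum $6$. Its arrows add $(-1,1,0)$, $(0,-1,1)$ or $(1,0,-1)$. Let $W$ be the sum of the clockwise triangles minus the sum of the anticlockwise ones. This quiver with potential is self-injective, and $\sigma=\rho^{\pm1}$ for the rotation $\rho(x_1,x_2,x_3)=(x_2,x_3,x_1)$; see \cite{IO,HI2}. Give each arrow weight $1$. The function $h=x_2+2x_3$ modulo $3$ is $\rho$-invariant and satisfies \eqref{Colour}. Set
\[v_j=(5-j,j+1,0)\quad(0\leq j\leq4),\qquad u_j=(4-j,j+1,1)\quad(0\leq j\leq3).\]
Each step below is performed on the whole $\rho$-orbit.

Mutate at $v_1$ and then at $v_3$, with $m=2$. The six vertices involved are pairwise non-adjacent. For $j=1,3$, the arrows into $v_j$ come from $v_{j-1}$ and $u_j$, and those out of $v_j$ go to $v_{j+1}$ and $u_{j-1}$. The three triangles at $v_j$ become quadratic terms. So three composite arrows cancel against
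\[u_{j-1}\rt v_{j-1},\qquad u_{j-1}\rt u_j,\qquad v_{j+1}\rt u_j,\]
and only the composite $v_{j-1}\rt v_{j+1}$ survives. Now the arrows at $v_2$, with their weights, are
\[v_0\xrightarrow{2}v_2,\qquad v_3\xrightarrow{1}v_2,\qquad v_2\xrightarrow{2}v_4,\qquad v_2\xrightarrow{0}v_1.\]
The reduction does not change the cubic terms that avoid the cancelled arrows. So the new triangles on $v_0,v_2,v_1$ and on $v_2,v_4,v_3$ occur in the potential.

Next mutate at $v_2$, with $m=1$. Two composites cancel against $v_1\rt v_0$ and $v_4\rt v_3$. The other two are $v_3\rt v_1$, of weight $1$, and $v_0\rt v_4$, of weight $4$. The arrow $v_2\rt v_0$ has weight $-1$.

Finally, add $1$ to the weights of the arrows into $v_0$, subtract $1$ from those out of $v_0$, and add $1$ to $h(v_0)$. The potential still has weight $3$, and \eqref{Colour} still holds. Up to rotation, the arrows that are new or have a new weight are
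\[u_0\xrightarrow{0}v_1\xrightarrow{1}u_1,\qquad u_2\xrightarrow{0}v_3\xrightarrow{1}u_3,\qquad v_3\xrightarrow{1}v_1\xrightarrow{2}v_2\xrightarrow{0}v_3,\]
\[(6,0,0)\xrightarrow{2}v_0\xrightarrow{3}v_4,\qquad v_4\xrightarrow{0}v_2\xrightarrow{0}v_0\xrightarrow{0}\rho v_4.\]
All other arrows have weight $1$. The quiver is connected and has no $2$-cycles or multiple arrows. By \ref{QP}$(b)$, the Jacobian algebra $\Pi$ is self-injective.

Regard $h$ as taking values in $\{0,1,2\}$, and for $\alpha:x\rt y$ set
\[\deg\alpha=\tfrac13\bigl(w(\alpha)+h(x)-h(y)\bigr).\]
This is an integer. It is $0$ or $1$ because $0\leq w(\alpha)\leq3$, and it is $0$ if $w(\alpha)=0$. The potential has degree $1$. By \ref{QP}$(a)$, the degree zero part $\La$ of $\Pi$ is $2$-representation-finite. Its quiver consists of the arrows of degree $0$. The path $v_4\rt v_2\rt v_0\rt\rho v_4$ and its two rotations form an oriented cycle of length nine in it. This settles $n=2$.

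Let $l_x$ be the number of modules in the $\tau_2$-orbit of the projective $\La$-module at $x$. The socle of the projective $\Pi$-module at $x$ lies in degree $l_x-1$. So the graded Nakayama functor of $\Pi$ matches an arrow $x\rt y$ with the arrow $\sigma x\rt\sigma y$, and their degrees differ by $\pm(l_x-l_y)$. Our grading is $\rho$-invariant, so all $l_x$ have a common value $l$. That is, $\La$ is $l$-homogeneous in the sense of \cite{HI1}. So is the path algebra $H$ of a symmetrically oriented quiver of type $\mathbb{A}_{2l-1}$ \cite[\S3]{HI1}. By \cite[Corollary 1.5]{HI1}, a tensor product of $l$-homogeneous $n_i$-representation-finite algebras is $(\sum n_i)$-representation-finite. Hence $\La\otimes H^{\otimes(n-2)}$ is $n$-representation-finite, and its quiver contains that of $\La$.
\end{proof}

\section{Applications}
Our first application describes the local shape of the quivers of higher representation-finite algebras. It should be contrasted with Gabriel's theorem for $n=1$.

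\begin{corollary}
A finite quiver $Q$ is a full subquiver of the quiver of an $n$-representation-finite algebra, for some $n$, if and only if it has no loops.
\end{corollary}

\begin{proof}
Algebras of finite global dimension have no loops \cite{L,Ig}. Conversely, let $Q$ have no loops and let $A$ be the algebra with quiver $Q$ whose radical $J$ has square zero. Each element of $1+J[t]$ is a product of elements $1+x$ with $x\in e_iJe_j[t]$ and $i\neq j$. These are commutators by \eqref{Comm}, which holds in any characteristic. So $NK_1(A)=0$, and $A\cong\La/\La e\La$ as in Theorem \ref{Main}. The quiver of $\La/\La e\La$ is a full subquiver of that of $\La$.
\end{proof}

Recall that an $n$-Auslander algebra is the endomorphism algebra of an $n$-cluster tilting module \cite{I}.

\begin{corollary}
The conditions $(i)$--$(iv)$ of Theorem \ref{Main} hold if and only if $A\cong\Ga/\Ga e\Ga$ for some $n$, some $n$-Auslander algebra $\Ga$ and some idempotent $e$.
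\end{corollary}

\begin{proof}
An $n$-Auslander algebra has finite global dimension. Conversely, take $\La$ as in Theorem \ref{Main}$(ii)$ and $\Ga=\End(\La\oplus D\La)$. Since $\Hom(D\La,\La)=0$, we have $\Ga/[D\La]\cong\La$.
\end{proof}

If we also allow idempotent subalgebras, then no condition is left.

\begin{corollary}\label{Every}
Let $A$ be any algebra. For every sufficiently large $n$ there are an $n$-representation-finite algebra $\La$ with $\nu^2\La\cong\La[n]$ and idempotents $e,f$ such that $A\cong f(\La/\La e\La)f$.
\end{corollary}

\begin{proof}
By Auslander \cite{Au}, $A\cong f\Ga f$ for an algebra $\Ga$ of finite global dimension. Apply Theorem \ref{Main} to $\Ga$.
\end{proof}

\begin{remark}
In particular, every local algebra is a quotient of the endomorphism algebra of an indecomposable summand of the $n$-cluster tilting module over some $n$-representation-finite algebra. For $n=1$ all these endomorphism algebras are $k$.
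\end{remark}

We close by returning to monomorphism categories. Let $\CV$ be the subcategory of $\CS(\M)$ formed by the split monomorphisms.

\begin{corollary}
Let $A$ be any algebra. For every sufficiently large $n$ there is an $n$-representation-finite algebra, with $n$-cluster tilting subcategory $\M$, such that $\mmod A$ is equivalent to a Serre quotient of a Serre subcategory of the abelian category $\CS(\M)/\CV$. If $A$ has finite global dimension, then $\mmod A$ can be obtained as a Serre subcategory.
\end{corollary}

\begin{proof}
Take $\La$ from Corollary \ref{Every}, or from Theorem \ref{Main}$(ii)$ for the last statement, and let $\M=\add(\La\oplus D\La)$. Since $\Hom(D\La,\La)=0$, we have $\underline{\M}\simeq\add D\La\simeq\prj\La$. By \cite[Corollary 4.2]{AHS}, $\CS(\M)/\CV\simeq\mmod\underline{\M}\simeq\mmod\La$. Now $\mmod(\La/\La e\La)$ is a Serre subcategory of $\mmod\La$, and $\mmod f(\La/\La e\La)f$ is a Serre quotient of it.
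\end{proof}

\end{document}
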